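# Lie rings and images of Galois representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a complete local ring with finite residue field of characteristic $p>n^4$. We prove the following. (1) The perfect closed subgroups of $\mathrm{GL}_n(R)$ that are generated by pro-$p$ subgroups correspond bijectively to the perfect closed Lie subrings of $M_n(R)$. (2) The correspondence extends to groups, solvable ones included, that carry an action of a sufficiently generic finite abelian group. (3) Every closed subgroup of $\mathrm{GL}_n(R)$ is the product of the group of a Lie ring, a pro-$p$ subgroup of a centralizer, and a finite group. If all subgroups of bounded index in the residual image are multiplicity free, the centralizer is a torus and one obtains a complete classification.

This carries Nori's correspondence for perfect groups from finite fields to rings, and descriptions of images in the style of Pink and Bellaïche from dimension two to every dimension. For the residual images in (3) it answers a question of Böckle and Arias-de-Reyna. It applies to all deformations of almost all residual representations of a compatible system with distinct Hodge–Tate weights.

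## 1. Introduction

Let $R$ be a complete local ring with finite residue field $\mathbb F$ of characteristic $p$, and let $\mathcal G$ be an absolutely simple group over the Witt ring $W$ of $\mathbb F$. Building on [Bos, Ma], Böckle and Arias-de-Reyna proved under mild hypotheses that a closed subgroup of $\mathcal G(R)$ with residual image $\mathcal G(\mathbb F)$ is conjugate to $\mathcal G(A)$ for a subring $A$. In [BA, Question 1.4] they ask for which other residual images the closed subgroups of $\mathrm{GL}_n(R)$ can be classified. An answer determines the possible images of universal deformations and of $p$-adic families of Galois representations.

For $n=2$ such classifications are given in [Be, CLM]. They rest on Pink's Lie theory [Pi], which uses identities special to $2\times2$ matrices. For general $n$ there is a Lie theory over $\mathbb F_p$ and over $\mathbb Z_p$; see [No, Lar, FL]. Over rings such as $\mathbb F_p[[x]]$ or $\mathbb Z_p[[x]]$ the logarithm does not exist. The nilpotency class of the finite quotients is unbounded, so Lazard's correspondence [Laz] does not apply either.

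Two ideas replace the logarithm here. First, a generic element of order prime to $p$ gives coordinates on a pro-$p$ group that involve only exponentials of nilpotent matrices. The group law respects every Lie ring in these coordinates, and a counting argument descends this from the splitting field. Second, a residual image of Lie type contains a grading element, and the conjugates of this element span a Lie ring.

To state the result, assume $n\ge2$ and $p>n^4$. A *Lie subring* of $M_n(R)$ is a closed additive subgroup that is stable under the bracket; it need not be a $W$-module. A closed subgroup $H$ and a Lie subring $L$ both act on $R^n\oplus M_n(R)$, by the standard and the adjoint action. Let $\mathcal A(H)$ and $\mathcal A(L)$ be the closed rings of operators, without unit, generated by the $h-1$ for $h\in H$ and by $L$, respectively. We call $H$ and $L$ *associated* if $\mathcal A(H)=\mathcal A(L)$. The terms *generic* and *$Z$-perfect* are defined in Conditions 2.1.

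**Theorem 1.1.**

(a) *Being associated is an inclusion-preserving bijection between the perfect closed subgroups of $\mathrm{GL}_n(R)$ that are generated by pro-$p$ subgroups and the perfect Lie subrings of $M_n(R)$.*

(b) *More generally, for every generic finite abelian subgroup $Z\subset\mathrm{GL}_n(R)$ there is an inclusion-preserving bijection $L\mapsto\mathbf G(L)$ from $Z$-perfect Lie subrings to $Z$-perfect closed subgroups, and $\mathbf G(L)$ is associated with $L$.*

(c) *Let $H_{\mathbb F}$ be any subgroup of $\mathrm{GL}_n(\mathbb F)$. There are finite groups $Z\trianglelefteq M\subset\mathrm{GL}_n(W)$ of order prime to $p$, with $Z$ generic, and a reductive group $\mathcal C\subset\mathrm{GL}_{n,W}$ centralizing $Z$, with the following property. For every $R$, every closed subgroup of $\mathrm{GL}_n(R)$ with residual image $H_{\mathbb F}$ is strictly conjugate to a product*
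$$\mathbf G(L)\cdot C\cdot M,\tag{1.1}$$
*where $C$ is a closed pro-$p$ subgroup of $\mathcal C(R)$ normalized by $M$, and $L$ is a $Z$-perfect Lie subring normalized by $CM$.*

(d) *There is a constant $c(n)$ such that the following holds. Suppose that $\overline{\mathbb F}^{\,n}$ has multiplicity-free semisimplification under every subgroup of $H_{\mathbb F}$ of index at most $c(n)$. Then $\mathcal C$ is a torus. Moreover there is a Lie subring $L_{\mathbb F}\subset M_n(\mathbb F)$ such that the closed subgroups with residual image $H_{\mathbb F}$ are exactly the strict conjugates of the products (1.1) in which $L$ reduces to $L_{\mathbb F}$.*

In the situation of (d), all non-abelian information beyond the fixed finite group $M$ is thus contained in a Lie ring. The description is exact, and not only up to finite index. The ring $R$ need not be noetherian, reduced or flat.

**Remark 1.2.**

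(a) For $R=\mathbb F_p$ and $p$ large, part (a) is the perfect case of Nori's theorem [No]. For $R=\mathbb Z_p$, Finis and Lapid construct a correspondence of this kind from the $p$-adic logarithm [FL, §4].

(b) For $n=2$, the results of [Pi, Be, CLM] cover all odd $p$ and also small residual images. We know of no earlier classification for $n\geq3$ comparable to (d). That a torus splits a subgroup into root components is familiar from Borevich's nets [Bor]. In our case the torus may be a non-split finite cyclic group with repeated weights.

(c) For residual images of Lie type the classification becomes explicit. This extends [Ma] and [BA, Theorem 1.1(a)] to arbitrary representations of split groups, although with a larger bound on $p$. For instance, up to conjugation, the subgroups of $\mathrm{SL}_n(R)$ with residual image $\mathrm{Sp}_n(\mathbb F)$, $n\geq4$, are given by a subring $A$ and an $A$-module $N\subset\mathfrak m$ with $N^2\subset A$. See Corollary 7.1 and Example 7.2.

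(d) The hypothesis of (d) holds at almost all primes of a regular compatible system, with no assumption of irreducibility. See Proposition 2.6.

(e) The bound $p>n^4$ is not optimized. Through [Gu, GHTT] it depends on the classification of finite simple groups.

Section 2 sets up the framework, states the technical results and deduces Theorem 1.1. Section 3 collects what is needed over finite fields. Section 4 constructs the coordinates and integrates Lie algebras. Sections 5 and 6 treat pro-$p$ groups and perfect groups, and Section 7 combines the two cases.

Theorem 1.1(c) reduces the question of [BA] to the pro-$p$ factor $C$, but we do not classify this factor when $\mathcal C$ is not a torus. The basic case left open is that of trivial residual image.

**Question 1.3.** For $p$ large compared to $n$, is the commutator subgroup of an arbitrary pro-$p$ subgroup of $\mathrm{GL}_n(R)$ described by a Lie subring, as it is for $n=2$ by [Pi]?

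### Notation and Conventions

- Throughout, $n\ge2$ and $p>n^4$. We write $k$ for an algebraic closure of $\mathbb F$.
- $R$ is an inverse limit of finite local $W$-algebras with residue field $\mathbb F$, and $\mathfrak m$ is its maximal ideal. *Strict* conjugation is conjugation by an element of $1+M_n(\mathfrak m)$.
- Subgroups and subrings are closed. Generation and perfectness are meant topologically.
- $O_p(H)$ is the largest normal pro-$p$ subgroup of $H$, and $H^+$ is the subgroup generated by all pro-$p$ subgroups. By $H^\infty$ and $L^\infty$ we denote the intersection of the derived series; it is perfect.
- If $T$ acts on a group $P$, then $P^T$ is the group of fixed points and $[P,T]$ is generated by the elements $g\,t(g)^{-1}$. This notation also applies to additive groups. Subgroups of $\mathrm{GL}_n(R)$ act on matrices by conjugation.

## 2. The framework

**Conditions 2.1.**

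- **(gen)** A finite abelian subgroup $T\subset\mathrm{GL}_n(R)$ of order prime to $p$ is *generic* if the quotient of any two distinct characters of $T$ occurring in $k^n$ has order greater than $n^2$. Characters may be repeated; in particular the trivial group is generic.
- **(un)** A Lie subring is *unipotent* if its reduction generates a nilpotent associative subring of $M_n(\mathbb F)$.
- **(pf)** Let $Z$ be generic. A $Z$-stable subgroup $K$ is *$Z$-perfect* if $K=K^+$, the group $K_{\rm u}:=[K,Z]$ is pro-$p$, and $K/K_{\rm u}$ is perfect. A $Z$-stable Lie subring $L$ is *$Z$-perfect* if the Lie subring $L_{\rm u}$ generated by $[L,Z]$, which is an ideal, is unipotent and $L/L_{\rm u}$ is perfect.
- **(mf)** A subgroup $H_{\mathbb F}\subset\mathrm{GL}_n(\mathbb F)$ satisfies **(mf)** if $k^n$ has multiplicity-free semisimplification under every subgroup of index at most $c(n)$. Here $c(n)$ is the constant of Lemma 3.4.

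We call a bijection between groups and Lie rings *natural* if it has three properties: it preserves inclusions in both directions; it commutes with conjugation and with homomorphisms $R\to R_1$, applied also to the generic group; and it matches associated objects. Note that associated objects have the same commutant and normalize the same additive subgroups of $M_n(R)$.

**Theorem 2.2.** *Let $T$ be generic. There are natural, mutually inverse bijections $\mathbf L_T$ and $\mathbf G_T$ between the $T$-stable pro-$p$ subgroups $P$ with $P=[P,T]$ and the $T$-stable unipotent Lie subrings $L$ that are generated by $[L,T]$.*

**Theorem 2.3.** *Every perfect subgroup $H=H^+$ is associated with a unique perfect Lie subring $\mathbf L(H)$. The map $\mathbf L$ is a natural bijection onto the set of perfect Lie subrings.*

**Theorem 2.4.** *Let $Z$ be generic. Then*
$$K\longmapsto\mathbf L_Z([K,Z])+\mathbf L\big((K^Z)^\infty\big)$$
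*is a natural bijection from $Z$-perfect subgroups to $Z$-perfect Lie subrings.*

The map of Theorem 2.4 agrees with that of Theorem 2.3 on groups centralizing $Z$. We write $\mathbf L$ for both maps and $\mathbf G$ for their inverses.

**Theorem 2.5.** *Let $H_{\mathbb F}\subset\mathrm{GL}_n(\mathbb F)$. There are subgroups $Z,S,M$ of $\mathrm{GL}_n(W)$ such that $M$ is finite of order prime to $p$, the group $Z\trianglelefteq M$ is generic, $S$ is normalized by $M$ and centralized by $Z$, and the following hold for every $R$.*

(a) *The centralizer of $ZS$ in $\mathrm{GL}_n(R)$ is $\mathcal C(R)$ for a reductive group $\mathcal C$ over $W$. Under **(mf)** it is a torus.*

(b) *Every subgroup with residual image $H_{\mathbb F}$ has a strict conjugate $H$ that contains the images of $S$ and $M$.*

(c) *For such an $H$, the group $K=[H^+,Z]\cdot((H^+)^Z)^\infty$ is $Z$-perfect and normal in $H$. With $C=O_p(H)\cap\mathcal C(R)$ one has $H^+=KC$ and $H=KCM$.*

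*Proof of Theorem 1.1.* Parts (a), (b) and (c) follow from Theorems 2.3, 2.4 and 2.5, with $L=\mathbf L(K)$ in the last case.

Assume **(mf)**. Then $\mathcal C(\mathbb F)$ has order prime to $p$, so every pro-$p$ subgroup of $\mathcal C(R)$ has trivial reduction. Hence $K$ reduces to $H_{\mathbb F}^+$, and $L$ reduces to $L_{\mathbb F}:=\mathbf L(H^+_{\mathbb F})$. Conversely, let $L$ and $C$ be as in (1.1), with $L$ reducing to $L_{\mathbb F}$. By naturality, $CM$ normalizes $\mathbf G(L)$, and $\mathbf G(L)$ reduces to $H_{\mathbb F}^+$. So (1.1) is a closed subgroup with residual image $H_{\mathbb F}^+M=H_{\mathbb F}$. ∎

We close this section with the application to Galois representations.

**Proposition 2.6.** *Let $(\rho_\lambda)$ be an $n$-dimensional compatible system of Galois representations of a number field. Suppose that for one $\lambda_0$ the identity component of the Zariski closure $G$ of the image contains an element with $n$ distinct eigenvalues. Then for almost all $\lambda$, the image of every residual representation $\bar\rho$ of $\rho_\lambda$ satisfies **(mf)**. Hence Theorem 1.1(d) describes the image of every deformation of $\bar\rho$ to any ring $R$.*

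By Sen's theorem [Sen], the hypothesis holds if $\rho_{\lambda_0}$ is Hodge–Tate with distinct weights for some embedding.

*Proof.* Put $m=c(n)!$. The $g\in G$ for which $g^m$ has distinct eigenvalues form a Zariski open set. It is non-empty because a maximal torus of $G$ has distinct weights. By Chebotarev's theorem it contains a Frobenius element $\mathrm{Fr}_v$ at a place of compatibility. For almost all $\lambda$ the matrix $\bar\rho(\mathrm{Fr}_v)^m$ then has distinct eigenvalues. It lies in every subgroup of the image of index at most $c(n)$. ∎

## 3. Discussion of the residual situation

In this section $V$ is an $\mathbb F$-vector space of dimension $n$. For a group or a Lie ring acting on $V$, we call a finite module *small* if all its composition factors occur in $\mathrm{End}_{\mathbb F}(V)$.

### 3.1. Finite groups

**Theorem 3.1.** *Let $Q\subset\mathrm{GL}(V)$ act semisimply.*

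(a) ([GHTT, Proposition 7 and its proof]) *Suppose $Q=Q^+$. There are a simply connected semisimple group $\mathcal S$ over $\mathbb F_p$ and a representation $r$ of $\mathcal S_k$ on $V\otimes_{\mathbb F}k$ with $r(\mathcal S(\mathbb F_p))=Q$. The kernel of $r$ on $\mathcal S(\mathbb F_p)$ is central, $dr$ is injective on the $\mathbb F_p$-Lie algebra $\mathrm{Lie}\,\mathcal S$, and $\mathcal S_k$ has no factor $\mathrm{SL}_m$ with $p\mid m$. Every weight $\lambda$ of $r$ satisfies $\sum_\alpha|\langle\lambda,\alpha^\vee\rangle|<2n$, where $\alpha$ runs over all roots. The group $Q$ is perfect and has no composition factor of order $p$.*

(b) ([LP, Theorem 0.2]) *There are normal subgroups $A\subset Q_1$ of $Q$ such that $A$ is abelian of order prime to $p$, the group $Q_1/A$ is a product of simple groups of Lie type in characteristic $p$, and $[Q:Q_1]$ is bounded in terms of $n$.*

**Theorem 3.2** ([Gu, Theorem A]). *Let $d\le p-2$. A finite subgroup of $\mathrm{GL}_d(k)$ without non-trivial normal $p$-subgroups acts semisimply.*

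**Lemma 3.3.** *Let $Q=Q^+$ act semisimply on $V$, let $A$ be a small $\mathbb Z_p[Q]$-module, and suppose that $a\in\mathbb Z_p[Q]$ annihilates $\mathrm{End}_{\mathbb F}(V)$. Then every element of $Q$ of order prime to $p$ fixes $aA$ pointwise.*

*Proof.* The simple constituents of $(A/pA)\otimes_{\mathbb F_p}k$ have dimension at most $n^2$. Since $2n^2\le p-2$ and $Q$ has no composition factor of order $p$, Theorem 3.2 splits every extension between two of them. So $A/pA$ is semisimple, and $aA\subset pA$.

Let $u\in Q$ be a $p$-element and put $x=u-1$. Then $u^p=1$, and $x^{2n}$ kills $A/pA$. Hence $x^p$ kills $A/p^2A$. On this module $0=u^p-1=px\cdot(\text{unit})$. As the elements $u$ generate $Q$, the group $Q$ acts trivially on $pA/p^2A$, and therefore on $p^iA/p^{i+1}A$ for all $i\ge1$. So elements of order prime to $p$ act trivially on $pA$. ∎

**Lemma 3.4.** *There is a constant $c(n)$ with the following property. If $Q\subset\mathrm{GL}(V)$ acts semisimply, then $Q$ has a generic normal subgroup $\bar Z$ that centralizes $Q^+$ and satisfies $[Q:Q^+\bar Z]\le c(n)$. Moreover $Q=Q^+\bar M$ for a subgroup $\bar M\supset\bar Z$ of order prime to $p$.*

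*Proof.* Take $A$ from Theorem 3.1(b). Then $Q^+A\supset Q_1$. The group $Q^+$ permutes the at most $n$ eigenspaces of $A$. It does so trivially because $p>n$, so it centralizes $A$.

If two distinct characters of $A$ on $V\otimes k$ have a quotient of order $m\le n^2$, replace $A$ by its subgroup of $m$-th powers. This subgroup is normal in $Q$, has index at most $m^n$ in $A$, and has fewer distinct characters. After fewer than $n$ steps we reach $\bar Z$.

Let $U$ be a Sylow $p$-subgroup of $Q$, and let $M_0$ be a complement to $U$ in its normalizer. By the Frattini argument, $\bar M=M_0\bar Z$ is as required. ∎

### 3.2. Lie algebras

**Theorem 3.5.**

(a) ([St]) *For $d<p-1$, a Lie subalgebra of $\mathfrak{gl}_d(k)$ without non-zero abelian ideals is a direct sum of classical simple Lie algebras, exceptional types included.*

(b) (Steinberg; apply [GHTT, Lemma 6] to the product) *Consider two simply connected semisimple groups over $k$ without factors $\mathrm{SL}_m$, $p\mid m$. Every isomorphism between their Lie algebras is the differential of a unique isomorphism of groups.*

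The next lemma adapts the classical proof of the Whitehead lemmas. Sharper vanishing results can be found in [HS].

**Lemma 3.6.** *Let $\mathfrak s\subset\mathrm{End}_{\mathbb F}(V)$ be a perfect Lie subring acting semisimply.*

(a) *$\mathfrak s\cong\mathrm{Lie}\,\mathcal S$ for a simply connected semisimple group $\mathcal S$ over $\mathbb F_p$, and $\mathfrak s$ is a direct sum of simple ideals.*

(b) *Let $\tilde{\mathfrak s}$ be a Lie algebra, finite and free over $\mathbb Z_p$, with $\tilde{\mathfrak s}/p\tilde{\mathfrak s}=\mathfrak s$. Then $H^1(\tilde{\mathfrak s},A)=H^2(\tilde{\mathfrak s},A)=0$ for every small module $A$.*

*Proof.* The algebra $\mathfrak s_k=\mathfrak s\otimes_{\mathbb F_p}k$ acts faithfully on $V\otimes_{\mathbb F_p}k$. This module is a sum of semisimple modules $V_\iota$ of dimension $n$, indexed by the embeddings $\iota:\mathbb F\to k$.

Consider the image of $\mathfrak s_k$ on a simple summand. As $n<p$, the usual proof of Lie's theorem shows that an abelian ideal of this image acts by scalars. The scalars have trace zero, so they vanish. By Theorem 3.5(a), the algebra $\mathfrak s_k$ is a subdirect sum, hence a direct sum, of classical simple algebras of dimension less than $n^2$. Theorem 3.5(b) and Galois descent now give (a).

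For (b), dévissage and extension of scalars reduce us to $H^i(\mathfrak s_k,A)$ for a simple subquotient $A$ of some $\mathrm{End}_k(V_\iota)$. Suppose that a simple ideal $\mathfrak g$ acts non-trivially on $A$, and let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\mathfrak g$. The simple $\mathfrak{sl}_2$-modules of dimension $m<p$ are the $\mathrm{Sym}^{m-1}$. Those occurring in $A$ have $m<2n$, as one sees from the eigenvalues of $h$, and they are not all trivial. So $\mathrm{tr}(ef\,|\,A)$ is the class of the integer $\sum m(m^2-1)/6$, which is positive and less than $n^4$.

The trace form of $A$ on $\mathfrak g$ is therefore non-degenerate. Its Casimir element has trace $\dim\mathfrak g\ne0$ on $A$, so it acts invertibly, and all $H^i(\mathfrak s_k,A)$ vanish. The case $A=\mathfrak g$ shows that $\mathfrak s_k^*\cong\mathfrak s_k$ and $H^1(\mathfrak s_k,\mathfrak s_k^*)=0$. Since $H^2(\mathfrak s_k,k)$ embeds in the latter group, it vanishes. Finally $H^1(\mathfrak s_k,k)=0$ by perfectness. ∎

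**Corollary 3.7.** *If $R$ is finite, every homomorphism of Lie rings $\mathfrak{sl}_2(\mathbb Z_p)\to M_n(R)$ is conjugate to a direct sum of symmetric powers of the standard representation.*

*Proof.* Let $V$ be the semisimplification of the reduction; it is a sum of symmetric powers. If $V$ is trivial, the image is nilpotent and perfect, hence zero. Otherwise Lemma 3.6(b) applies. The vanishing of $H^1$ shows that the reduction is semisimple, and that any two lifts of it to $R$ are conjugate. ∎

## 4. Preparations

The conditions in Theorems 2.2–2.4 can be checked over the finite quotients of $R$. Natural bijections for finite rings therefore pass to the limit. **In the proofs of these three theorems we assume that $R$ is finite.**

Let $T$ be a group of order prime to $p$ acting on a finite $p$-group $P$. We use the standard facts on coprime action:

- $P=[P,T]P^T$ and $[[P,T],T]=[P,T]$.
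- Fixed points lift along surjections whose kernel is a $p$-group.
- The index $\nu(P):=[P:P^T]$ is the product of the orders of the non-trivial $\mathbb F_p[T]$-composition factors of $P$.

In particular, for a $T$-stable subgroup $P_1\subset P$,
$$\nu(P_1)\ge\nu(P)\ \Longrightarrow\ P=P_1P^T\ \Longrightarrow\ [P,T]=[P_1,T].\tag{4.1}$$

For a matrix $X$ with $X^n=0$, put $\exp X=\sum_{i<n}X^i/i!$. Then $\mathrm{Ad}(\exp X)=\exp(\mathrm{ad}X)$, since $p>2n$. Hence $X$ and $\exp X-1$ generate the same ring of operators on $R^n\oplus M_n(R)$.

Now fix a generic $T\subset\mathrm{GL}_n(R)$. Let $W'$ be a finite unramified extension of $\mathbb Z_p$ containing the values of all characters of $T$, and let $\sigma$ be its Frobenius automorphism. For a $\mathbb Z_p$-module $A$ put $A'=A\otimes_{\mathbb Z_p}W'$. Let $B$ be $R'$ or the polynomial ring $R'[u]$. Every $T$-stable $W'$-submodule $A\subset M_n(B)$ is the sum of its weight spaces $A_\chi$, for $\chi:T\to W'^\times$.

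The ring $R'$ is a product of local rings, indexed by $\iota$. Accordingly $B^n=\bigoplus V_{\iota,\lambda}$, where $T$ acts on $V_{\iota,\lambda}\neq0$ through $\lambda$. For each $\iota$ at most $n$ characters $\lambda$ occur, and their non-trivial quotients have order greater than $n^2$. A matrix of weight $\chi$ maps $V_{\iota,\lambda}$ to $V_{\iota,\lambda\chi}$. Consequently
$$\text{any product of $n$ matrices of the same weight $\chi\ne1$ is zero.}\tag{4.2}$$

Let $\mathcal N\subset M_n(B)$ be a finite, nilpotent, $T$-stable associative $W'$-subalgebra. Fix an ordering of the non-trivial characters of $T$.

**Lemma 4.1.** *Every $g\in1+\mathcal N$ can be written uniquely as*
$$g=\prod_{\chi\ne1}\exp X_\chi(g)\cdot g_0,\qquad X_\chi(g)\in\mathcal N_\chi,\quad g_0\in1+\mathcal N^T.$$

*Proof.* Write $X\in\mathcal N$ as $X_0+\sum_{\chi\neq1}X_\chi$ with $X_0\in\mathcal N^T$, and put $\Psi(X)=\prod\exp(X_\chi)\cdot(1+X_0)$. For $Y\in\mathcal N^i$ we have $\Psi(X+Y)\equiv\Psi(X)+Y$ modulo $\mathcal N^{i+1}$. So $\Psi:\mathcal N\to1+\mathcal N$ is injective, hence bijective. ∎

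We call the $X_\chi(g)$ the *coordinates* of $g$. By uniqueness they commute with $T$-equivariant algebra homomorphisms. In particular, if $g\in1+\mathcal I$ for a $T$-stable subalgebra $\mathcal I$, then $X_\chi(g)$ lies in $\mathcal I$ and is congruent to $(g-1)_\chi$ modulo $\mathcal I^2$.

The grading by characters of $T$ need not come from a grading by integers. The next lemma shows that it behaves like one on any two weight vectors.

**Lemma 4.2.** *Let $X,Y\in M_n(B)$ be non-zero, of weights $\chi,\psi\ne1$. There is a $D\in M_n(B)^T$ such that every non-zero monomial $w$ in $X,Y$ satisfies $[D,w]=d(w)w$ for an integer $d(w)$. Here $d(w)=0$ if $w$ has trivial weight, and $p\nmid d(w)$ otherwise.*

*Proof.* Form the graph whose vertices are the pairs $(\iota,\lambda)$. Draw an $X$-arrow from $(\iota,\lambda)$ to $(\iota,\lambda\chi)$ and a $Y$-arrow from $(\iota,\lambda)$ to $(\iota,\lambda\psi)$, whenever these are vertices. A walk may traverse arrows in either direction. Its *class* $(a,b)\in\mathbb Z^2$ counts the $X$-arrows and the $Y$-arrows with signs.

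The class of a simple cycle satisfies $|a|+|b|\le n$ and $\chi^a\psi^b=1$. Two linearly independent such classes $(a,b)$ and $(a',b')$ would give $\chi^{ab'-a'b}=1$ with $0<|ab'-a'b|\le n^2$. This contradicts genericity. So the classes of all closed walks lie on a line.

If all these classes vanish, put $d(a,b)=a+b$. Otherwise choose a simple cycle of class $(a_0,b_0)\ne0$ and put $d(a,b)=b_0a-a_0b$. In both cases $d$ vanishes on closed walks. So there is an integer-valued function $\delta$ on the vertices that increases by $d(a,b)$ along every walk of class $(a,b)$. Let $D$ act on $V_{\iota,\lambda}$ by $\delta(\iota,\lambda)$.

A non-zero monomial $w$ gives a directed walk from some $(\iota,\lambda)$ to some $(\iota,\lambda')$. Its weight is $\lambda'/\lambda$, and $d(w)=\delta(\iota,\lambda')-\delta(\iota,\lambda)$. In the first case the walk repeats no vertex, so $\lambda\ne\lambda'$ and $0<d(w)<n$.

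In the second case, join the two vertices by a simple path of class $(a,b)$. Then $|a|+|b|<n$, so $|d(w)|<n^2<p$. If $\lambda=\lambda'$, then $d(w)=0$. Conversely, if $d(w)=0$, then $m(a,b)\in\mathbb Z(a_0,b_0)$ for $m=\gcd(a_0,b_0)\le n$. So $(\lambda'/\lambda)^m=1$, and $\lambda=\lambda'$ by genericity. ∎

For a $T$-stable $W'$-Lie subalgebra $\mathfrak l\subset\mathcal N$, let $E(\mathfrak l)=E_T(\mathfrak l)$ be the group generated by the sets $\exp(\mathfrak l_\chi)$ for $\chi\ne1$. It normalizes $\mathfrak l$. For subgroups of $1+\mathcal N$ and of $\mathcal N$, we write $\mathrm{gr}^i$ for the subgroup of $\mathcal N^i/\mathcal N^{i+1}$ given by the induced filtration.

**Proposition 4.3.** *All coordinates of elements of $E(\mathfrak l)$ lie in $\mathfrak l$. Moreover $[\mathrm{gr}^iE(\mathfrak l),T]=[\mathrm{gr}^i\mathfrak l,T]$ for all $i$.*

*Proof. Step 1.* We prove the first assertion when $\mathfrak l=\langle X,Y\rangle$ is generated by two elements of non-trivial weights. We may assume that they are non-zero and generate $\mathcal N$. Take $D$ from Lemma 4.2. Then $\mathrm{ad}D$ preserves $\mathfrak l$ and every $\mathcal N^i$. It kills $\mathcal N^T$ and is bijective on $\mathcal N_\chi$ for $\chi\ne1$. Every generator of $E(\mathfrak l)$ preserves the set $D+\mathfrak l$ under conjugation, hence so does every $g\in E(\mathfrak l)$.

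We show by induction on $i$ that $X_\chi(g)\in\mathfrak l+\mathcal N^i$. Suppose that $X_\chi(g)=A_\chi+B_\chi$ with $A_\chi\in\mathfrak l_\chi$ and $B_\chi\in\mathcal N^i_\chi$. Put $a=\prod\exp A_\chi$. Since $g_0$ commutes with $D$,
$$gDg^{-1}\equiv aDa^{-1}+\sum_\chi[B_\chi,D]\pmod{\mathcal N^{i+1}}.$$
Hence $[B_\chi,D]\in\mathfrak l_\chi+\mathcal N^{i+1}_\chi$. The map $\mathrm{ad}D$ is bijective on $\mathcal N_\chi$ and on this submodule, so $B_\chi$ lies in the submodule as well.

*Step 2.* For general $\mathfrak l$ put $E=E(\mathfrak l)$. Let $E_i$ be generated by $E^T\cap(1+\mathcal N^i)$ and the sets $\exp(\mathfrak l_\chi\cap\mathcal N^i)$ for $\chi\ne1$. By Step 1, for $X,Y\in\mathfrak l$ of non-trivial weights,
$$E(\langle X,Y\rangle)\cap(1+\mathcal N^i)\subset E_i.\tag{4.3}$$

The commutator of a generator of $E_1=E$ with a generator of $E_i$ lies in $1+\mathcal N^{i+1}$. It is either $T$-invariant or contained in some $E(\langle X,Y\rangle)$, because $c\exp(X)c^{-1}=\exp(cXc^{-1})$ for $c\in E^T$. So it lies in $E_{i+1}$, and $(E_i)$ is a central series of $E$. By (4.3), the map $\exp$ is additive on $\mathfrak l_\chi\cap\mathcal N^i$ modulo $E_{i+1}$.

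Every $g\in E_i$ is therefore congruent modulo $E_{i+1}$ to a product $\prod\exp(X_\chi)\cdot c$, with $X_\chi\in\mathfrak l_\chi\cap\mathcal N^i$ and $c\in E^T\cap(1+\mathcal N^i)$. Then $g-1\equiv\sum X_\chi+(c-1)$ modulo $\mathcal N^{i+1}$. This shows that $E_i\cap(1+\mathcal N^{i+1})=E_{i+1}$. So $E_i=E\cap(1+\mathcal N^i)$ for all $i$, and the second assertion follows.

In particular $|E|=|[\mathfrak l,T]|\cdot|E^T|$. By Lemma 4.1, the right-hand side is the number of elements of $E$ whose coordinates lie in $\mathfrak l$. ∎

## 5. Pro-$p$ groups and Lie rings

We keep the notation of Section 4. Let $L\subset M_n(R)$ be a $T$-stable unipotent Lie subring. Take $\mathcal N=\mathcal N_0'$, where $\mathcal N_0$ is the associative ring without unit generated by $L$. The automorphism $\sigma$ commutes with $T$ and permutes the weight spaces, so it preserves $E(L')$. Define
$$\mathbf G_T(L):=[E(L')^\sigma,T]\subset\mathrm{GL}_n(R).$$

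**Lemma 5.1.** $\nu(\mathbf G_T(L))=|[L,T]|$.

*Proof.* Put $E=E(L')$, $E_i=E\cap(1+\mathcal N^i)$ and $A=E_i/E_{i+1}$. As $A$ is central in $E/E_{i+1}$, there is an exact sequence of $T$-equivariant homomorphisms
$$1\to A^\sigma\to(E/E_{i+1})^\sigma\to(E/E_i)^\sigma\to H^1(\langle\sigma\rangle,A).$$
By Proposition 4.3 we have $[A,T]=[\mathrm{gr}^iL,T]\otimes W'$. This module has trivial $H^1$ by the normal basis theorem. So $T$ acts trivially on the last term of the sequence, and
$$\nu\big((E/E_{i+1})^\sigma\big)=|[\mathrm{gr}^iL,T]|\cdot\nu\big((E/E_i)^\sigma\big).$$
Multiply these equalities over all $i$. ∎

Conversely, let $P=[P,T]$ be a $T$-stable $p$-subgroup of $\mathrm{GL}_n(R)$. The elements $g-1$ for $g\in P$ generate a nilpotent ring $\mathcal N_0$; put $\mathcal N=\mathcal N_0'$. Let $\mathfrak l$ be the $W'$-Lie algebra generated by the coordinates of all $g\in P$.

Every $g\in P$ has the form $xg_0$ with $x\in E(\mathfrak l)$, and $g\,t(g)^{-1}=x\,t(x)^{-1}$ for $t\in T$. So $P\subset E(\mathfrak l)$. By Proposition 4.3, the algebra $\mathfrak l$ is the smallest one with this property. It is therefore independent of the chosen ordering and stable under $\sigma$. By Galois descent, $\mathfrak l=L'$ for a unique Lie subring $L=:\mathbf L_T(P)$ of $M_n(R)$. It is unipotent and generated by $[L,T]$, and it does not change when $W'$ is enlarged.

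**Lemma 5.2.** $\nu(P)\ge|[\mathbf L_T(P),T]|$.

*Proof.* Let $\mathfrak l=\mathfrak l^{(1)}\supset\mathfrak l^{(2)}\supset\cdots$ be the lower central series. We apply Section 4 over $R'[u]$ to
$$\tilde{\mathfrak l}=\bigoplus_{i\geq1}\mathfrak l^{(i)}u^i\ \subset\ \bigoplus_{i\geq1}\mathcal N^iu^i.$$
Let $F^i$ be the image under $u\mapsto1$ of the group of elements of $E(\tilde{\mathfrak l})$ that are congruent to $1$ modulo $u^i$.

Suppose that $g\in F^i$ is the image of $\tilde g=1+u^iY+\cdots$. By Proposition 4.3, the coordinate $X_\chi(\tilde g)=u^iY_\chi+\cdots$ lies in $\tilde{\mathfrak l}$. Setting $u=1$ gives
$$Y_\chi\in\mathfrak l^{(i)},\qquad X_\chi(g)\equiv Y_\chi\pmod{\mathfrak l^{(i+1)}}.$$
So $\phi_i(g)=\sum_\chi X_\chi(g)$ defines a $T$-equivariant homomorphism
$$\phi_i:F^i/F^{i+1}\longrightarrow A_i:=[\mathfrak l^{(i)}/\mathfrak l^{(i+1)},T].$$

Write $g\in P$ as a product $\prod_j\exp X_j$ of generators of $E(\mathfrak l)$. Then $\prod_j\exp(uX_j)=1+uY_g+\cdots$ is a lift of $g$ to $E(\tilde{\mathfrak l})$, and $Y_g=\sum_jX_j$ represents $\phi_1(g)$. The $W'$-span of $\phi_1(P)$ is $T$-stable, so it contains the classes of all $X_\chi(g)$. Hence the $Y_g$ span $\mathfrak l$ modulo $\mathfrak l^{(2)}$.

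An iterated commutator of $g_1,\dots,g_i\in P$ has a lift $1+u^i[Y_{g_1},\dots,Y_{g_i}]+\cdots$. It follows that $\phi_i(P\cap F^i)$ spans $A_i$ over $W'$. With $f=[W':\mathbb Z_p]$ we obtain
$$\nu(P)\ge\prod_i|\phi_i(P\cap F^i)|\ge\prod_i|A_i|^{1/f}=|[\mathfrak l,T]|^{1/f}=|[L,T]|.\qquad∎$$

*Proof of Theorem 2.2.* Let $L=\mathbf L_T(P)$. Then $P\subset\mathbf G_T(L)$, and Lemmas 5.1 and 5.2 together with (4.1) give equality.

Next let $L$ be generated by $[L,T]$, and put $P=\mathbf G_T(L)$. By minimality, $L_1:=\mathbf L_T(P)$ is contained in $L$. We have just seen that $P=\mathbf G_T(L_1)$. So $|[L_1,T]|=\nu(P)=|[L,T]|$, and $L_1=L$.

Both maps preserve inclusions and commute with conjugation. The map $\mathbf L_T$ commutes with ring homomorphisms because the coordinates do.

The inclusion $P\subset E(L')$ gives $\mathcal A(P)\subset\mathcal A(L)$. As operators, $g-1\equiv Y_g$ modulo $(\mathcal A(L)')^2$, and the $Y_g$ generate $L'$. So $\mathcal A(P)'+(\mathcal A(L)')^2=\mathcal A(L)'$. Since $\mathcal A(L)$ is nilpotent, this forces $\mathcal A(P)=\mathcal A(L)$. ∎

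**Corollary 5.3.** *Let $P$ and $L$ correspond under Theorem 2.2.*

(a) *$P$ and $L$ have the same non-trivial $\mathbb F_p[T]$-composition factors, with multiplicities.*

(b) *If $\chi\ne1$ has values in $\mathbb Z_p^\times$, then $\exp(L_\chi)\subset P$. If all characters of $T$ have values in $\mathbb Z_p^\times$, these sets generate $P$.*

(c) *If $Z\subset T$ is generic and $[L,Z]$ generates $L$, then $\mathbf G_Z(L)=P$.*

*Proof.* Proposition 4.3 gives $[\mathrm{gr}^iP,T]\subset[\mathrm{gr}^iL,T]$, and Lemma 5.1 forces equality. This proves (a). For (b), use $t\exp(X)t^{-1}\exp(-X)=\exp((\chi(t)-1)X)$, and take $W'=\mathbb Z_p$ for the second assertion.

For (c), let $X\in L'$ have $Z$-weight $\chi\ne1$. By (4.2) and the Campbell–Hausdorff formula, $\exp X$ is a product of exponentials of $T$-weight vectors of $L'$ with $Z$-weights $\chi^i\neq1$, $0<i<n$. So $E_Z(L')\subset E_T(L')$. The group $P_1=\mathbf G_Z(L)$ is $T$-stable and equals $[P_1,T]$. Hence $P_1\subset P$ and $\mathbf L_T(P_1)\subset L$. By (a) and Lemma 5.1,
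$$|[\mathbf L_T(P_1),Z]|=[P_1:P_1^Z]=|[L,Z]|.$$
Thus $\mathbf L_T(P_1)=L$ and $P_1=P$. ∎

## 6. Perfect groups and Lie rings

Given a subgroup $H$ or a Lie subring $L$, choose a stable flag in $\mathbb F^n$ whose associated graded space $V$ is semisimple. Let $\mathcal P\subset M_n(R)$ be the ring of matrices whose reduction preserves the flag, and let $\pi:\mathcal P\to\mathrm{End}_{\mathbb F}(V)$ be the natural map. Its kernel $\mathcal J$ is nilpotent, and $H\cap(1+\mathcal J)=O_p(H)$. The $\mathcal P$-bimodule $M_n(R)$ has a filtration whose quotients are direct summands of $\mathrm{End}_{\mathbb F}(V)$, and every simple summand occurs. In particular, subquotients of $M_n(R)$ are small.

Let $\zeta\in\mathbb Z_p$ be a primitive $(p-1)$-th root of unity. A *grading* is a decomposition $R^n=\bigoplus_{|j|<n}V(j)$ into $R$-submodules. Let $D$ and $t$ act on $V(j)$ by $j$ and by $\zeta^j$. The induced degrees on $M_n(R)$ satisfy $|j|\le2n-2$, so they are distinct modulo $p-1$ and modulo $p$. Hence
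$$D\in\mathbb Z_p[t],\qquad\mathbb Z_p[\mathrm{ad}D]=\mathbb Z_p[\mathrm{Ad}\,t].$$
The group $\langle t\rangle$ is generic, because $p-1>n^2(2n-2)$. We write $A(j)$ for the part of degree $j$ of a $t$-stable module $A$.

**Proposition 6.1.** *Let $H=H^+$ be perfect, and take $(\mathcal S,r)$ from Theorem 3.1(a) for $Q=\pi(H)$. There is a grading with $t\in H$ such that the additive span $\Lambda$ of the $H$-conjugates of $D$ has the following properties.*

(a) *$H$ is generated by the sets $\exp\Lambda(j)$ for $j\ne0$.*

(b) *The $\Lambda(j)$ with $j\ne0$ generate a perfect Lie ring $L\subset\Lambda$, and $\pi(L)\cong\mathrm{Lie}\,\mathcal S$.*

*Proof.* Choose a Borel pair of $\mathcal S$ over $\mathbb F_p$, and let $\mu$ be the sum of the positive coroots. Its weights on $V\otimes k$ are less than $n$ in absolute value. Lift $r(\mu(\bar\zeta))$ to an element $t\in H$ of order prime to $p$. Its eigenspaces form a grading.

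Put $\mathfrak s=dr(\mathrm{Lie}\,\mathcal S)$. Then $\pi(D)=dr(d\mu(1))$, so $\pi(\Lambda)\subset\mathfrak s$. We have $\mathrm{ad}\,\Lambda\subset\mathbb Z_p[\mathrm{Ad}H]$, so $\Lambda$ is a Lie ring.

For a $t$-stable $p$-subgroup $P\subset H$, put $\mathfrak l_P=\mathbf L_{\langle t\rangle}([P,t])$. Then $\mathrm{ad}\,\mathfrak l_P\subset\mathbb Z_p[\mathrm{Ad}H]$ by Theorem 2.2, and so
$$\mathfrak l_P(j)=[\mathfrak l_P(j),D]\subset\Lambda(j)\qquad(j\ne0).\tag{6.1}$$

*Step 1: For $\Gamma=O_p(H)$ and $j\ne0$ one has $\Lambda(j)\cap\mathcal J=\mathfrak l_\Gamma(j)$.*

One inclusion follows from (6.1). Let $I$ be the span of the operators $\mathrm{Ad}\,\gamma-1$ for $\gamma\in\Gamma$, and put $\mathfrak i=\{X\in M_n(R):\mathrm{ad}X\in I\}$. This additive group is $H$-stable and contains $\mathfrak l_\Gamma$. From $\Gamma=[\Gamma,t]\Gamma^t$ and Corollary 5.3(b) we get $I\cdot D\subset\mathfrak l_\Gamma$. This has two consequences. First, $\mathfrak i(j)=[\mathfrak i(j),D]\subset\mathfrak l_\Gamma$. Second, $I\Lambda\subset\mathfrak i$, because $H$ normalizes $I$ and $\mathfrak i$.

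Now let $X\in\Lambda(j)\cap\mathcal J$, and write $\mathrm{ad}X=\mathrm{Ad}(a)$ with $a\in\mathbb Z_p[H]$. Since $\pi(X)=0$, the element $a$ annihilates $\mathrm{End}_{\mathbb F}(V)$. Apply Lemma 3.3 to the $Q$-module $\Lambda/I\Lambda$. It shows that the class of $a\cdot D=-jX$ is fixed by $t$. This class has degree $j\ne0$, so it vanishes. Thus $X\in\mathfrak i(j)\subset\mathfrak l_\Gamma$.

*Step 2: Counting.*

Let $U\subset Q$ be the image of the $\mathbb F_p$-points of the unipotent radical of the Borel subgroup, and let $P$ be its preimage in $H$. Then $|U|=\prod_{j>0}|\mathfrak s(j)|$. The elements of $U-1$, and hence those of $\pi(\mathfrak l_P)$, have components only in positive degrees. So $U^t=1$ and $\nu(P)=\nu(\Gamma)|U|$. Also $\mathfrak l_P(j)=\mathfrak l_\Gamma(j)$ for $j<0$, by (6.1) and Step 1. Corollary 5.3(a) now gives
$$\prod_{j>0}|\mathfrak l_P(j)/\mathfrak l_\Gamma(j)|=\prod_{j>0}|\mathfrak s(j)|.$$
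On the other hand, (6.1) and Step 1 give injections
$$\mathfrak l_P(j)/\mathfrak l_\Gamma(j)\hookrightarrow\Lambda(j)/\mathfrak l_\Gamma(j)\hookrightarrow\mathfrak s(j).$$
They must be bijective for $j>0$. Hence $\exp\Lambda(j)\subset H$ and $\pi(\Lambda(j))=\mathfrak s(j)$ for $j>0$. The opposite Borel subgroup, with groups $U^-$ and $P^-$, gives the same for $j<0$.

*Step 3: Conclusion.*

Let $H_1\subset H$ be generated by the sets $\exp\Lambda(j)$ for $j\ne0$. By (6.1) it contains $[\Gamma,t]$, $[P,t]$ and $[P^-,t]$. The last two groups map onto $U$ and $U^-$, which generate $Q$. So $H=H_1\Gamma^t$. As $\Gamma^t$ normalizes every $\Lambda(j)$, the group $H_1$ is normal of $p$-power index. Since $H$ is perfect, (a) follows.

The $\mathfrak s(j)$ with $j\ne0$ generate $\mathfrak s$, so $\pi(L)=\mathfrak s$. Choose $D_1\in L(0)$ with $\pi(D_1)=\pi(D)$. On $L(j)$ the operator $\mathrm{ad}D_1-j$ is nilpotent. Hence $L(j)\subset[L,L]$ for $j\ne0$, and $L$ is perfect. ∎

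**Proposition 6.2.** *Let $L$ be a perfect Lie subring.*

(a) *Put $\mathfrak s=\pi(L)$, and let $\tilde{\mathfrak s}$ be as in Lemma 3.6(b). Then $\tilde{\mathfrak s}\to\mathfrak s$ lifts to a homomorphism $\phi:\tilde{\mathfrak s}\to L$.*

(b) *There is a grading with $D\in L$ such that the $L(j)$ with $j\ne0$ generate $L$. The sets $\exp L(j)$ for $j\ne0$ generate a perfect group $H=H^+$ that contains $t$ and is associated with $L$.*

*Proof.* Filter $L$ by the ideals $L\cap\mathcal J^i$. The successive obstructions to lifting lie in groups $H^2(\tilde{\mathfrak s},A)$ with $A$ small. This proves (a).

For (b), write $\mathfrak s=\mathrm{Lie}\,\mathcal S$, and let $\tilde{\mathfrak s}$ be the Lie algebra of the quasi-split lift of $\mathcal S$ to $\mathbb Z_p$. A Frobenius-stable pinning gives a principal $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\tilde{\mathfrak s}$, and $e$ has non-zero image in every simple ideal of $\mathfrak s$. By Corollary 3.7, the restriction of $\phi$ to this triple comes from a sum of symmetric powers $\Phi:\mathrm{SL}_2(\mathbb Z_p)\to\mathrm{GL}_n(R)$. This gives a grading with $D=\phi(h)$ and $t=\Phi(\mathrm{diag}(\zeta,\zeta^{-1}))$.

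The Lie subring generated by the $L(j)$ with $j\ne0$ is an ideal containing $\phi(e)$, so it maps onto $\mathfrak s$. The quotient of $L$ by it is nilpotent and perfect, hence zero. Therefore $H$ is associated with $L$.

The group $H$ is generated by $p$-elements. It contains $\exp\phi(e)$ and $\exp\phi(f)$, hence the image of $\Phi$, and hence $t$. It is perfect because $t\exp(X)t^{-1}\exp(-X)=\exp((\zeta^j-1)X)$ for $X\in L(j)$. ∎

*Proof of Theorem 2.3.* By Proposition 6.1, the group $H$ is associated with a perfect Lie ring $L$. Let $\hat L$ be the Lie ring of all matrices that act on $R^n\oplus M_n(R)$ through $\mathcal A(L)$. Then $[\hat L,L]\subset L$, and therefore $[\hat L,\hat L]\subset\mathcal A(L)\hat L\subset L$. So $L=[\hat L,\hat L]$ is determined by $\mathcal A(H)$. This proves uniqueness. It also shows that $\mathbf L$ preserves inclusions and commutes with conjugation and with ring homomorphisms. The map $\mathbf L$ is surjective by Proposition 6.2.

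It remains to show that $\mathbf L(H_1)\subset\mathbf L(H)$ implies $H_1\subset H$. The group $H^*=\langle H_1,H\rangle$ is perfect and generated by $p$-elements, and $\mathcal A(H^*)=\mathcal A(H)$. So we may use the same flag for $H$ and $H^*$.

By Proposition 6.1(b) and Theorem 3.5(b), the algebraic groups attached to $\pi(H)$ and $\pi(H^*)$ are isomorphic over $\mathbb F_p$. So the groups $\pi(H)\subset\pi(H^*)$ have the same order modulo their centers. Hence $\pi(H^*)$ is the product of $\pi(H)$ and a central subgroup, and by perfectness $\pi(H^*)=\pi(H)$.

Thus $H^*=H\Gamma^*$ with $\Gamma^*=O_p(H^*)$. Take $t$ and $\Lambda$ from Proposition 6.1 for $H$. Since $\mathbb Z_p[\mathrm{Ad}H^*]=\mathbb Z_p[\mathrm{Ad}H]$, the group $H^*$ normalizes $\Lambda$, and (6.1) holds for $P=\Gamma^*$. So $[\Gamma^*,t]\subset H$, and $(\Gamma^*)^t$ normalizes $H$. Therefore $H$ is normal of $p$-power index in the perfect group $H^*$, and $H=H^*$. ∎

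Now let $R$ be arbitrary. A *Levi subgroup* of a group $H=H^+$ is a minimal closed subgroup that maps onto $H/O_p(H)$. By Theorem 3.1(a), the group $H^\infty$ maps onto $H/O_p(H)$, so it is generated by pro-$p$ subgroups. Put $L=\mathbf L(H^\infty)$ and $\mathfrak s=\pi(L)$, and fix $\tilde{\mathfrak s}$ as in Lemma 3.6(b). The following is an analogue of the theorem of Levi and Malcev.

**Proposition 6.3.** *Lifts $\phi:\tilde{\mathfrak s}\to L$ of $\tilde{\mathfrak s}\to\mathfrak s$ exist, and any two are conjugate under $O_p(H^\infty)$. The Levi subgroups of $H$ are exactly the groups $\mathbf G(\phi(\tilde{\mathfrak s}))$.*

*Proof.* For the first assertion we may assume, by compactness, that $R$ is finite. Existence is then Proposition 6.2(a).

Suppose that two lifts agree modulo $\mathcal J^i$. Let $A$ and $A_1$ be the images in $\mathcal J^i/\mathcal J^{i+1}$ of $L\cap\mathcal J^i$ and of $H^\infty\cap(1+\mathcal J^i)$. Both are stable under $H^\infty$, hence under $L$. Modulo $\mathcal J^{i+1}$, the difference of the two lifts is a cocycle with values in $A$. By Lemma 3.6 it is the coboundary of some $Y\in A$.

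Use the grading of Proposition 6.1. Then $A(j)\subset A_1$ for $j\ne0$, so $A/(A\cap A_1)$ is concentrated in degree zero and $L$ acts trivially on it. Since $H^1(\tilde{\mathfrak s},A\cap A_1)=0$, we get $A=A^{\mathfrak s}+(A\cap A_1)$. So we may take $Y\in A_1$. Conjugation by a corresponding element of $H^\infty\cap(1+\mathcal J^i)$ makes the lifts agree modulo $\mathcal J^{i+1}$.

For the second assertion, note that $\pi$ maps associated objects to associated objects, so it commutes with $\mathbf L$. Hence $\mathbf G(\phi(\tilde{\mathfrak s}))$ maps onto $\pi(H)$. If $S\subset H$ is any subgroup mapping onto $\pi(H)$, then $\pi(\mathbf L(S^\infty))=\mathfrak s$, so $S$ contains some $\mathbf G(\phi(\tilde{\mathfrak s}))$. The latter groups are all conjugate, so none contains another properly. ∎

## 7. Closed subgroups with given residual image

*Proof of Theorem 2.4.* We may assume that $R$ is finite. Let $K$ be $Z$-perfect, and put $K_{\rm p}=(K^Z)^\infty$. By coprime action, $K=K_{\rm u}K^Z$ and $K_{\rm u}=[K_{\rm u},Z]$. So $K=K_{\rm u}K_{\rm p}$ and $K_{\rm p}=K_{\rm p}^+$. In the same way, a $Z$-perfect Lie ring is the sum of $L_{\rm u}$ and $L_{\rm p}=(L^Z)^\infty$. We show that Theorems 2.2 and 2.3 match these decompositions.

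Start with $L$, and put $K_1=\mathbf G_Z(L_{\rm u})$ and $K_2=\mathbf G(L_{\rm p})$. The group $K_2$ centralizes $Z$ and normalizes $L_{\rm u}$, so it normalizes $K_1$. Hence $K=K_1K_2$ is $Z$-perfect with $K_{\rm u}=K_1$. Both factors normalize $L$. So $K^Z=K_1^ZK_2$ normalizes $L_{\rm p}$, and therefore $K_2$. It follows that $K_{\rm p}=K_2$.

Start now with $K$, and put $L_1=\mathbf L_Z(K_{\rm u})$ and $L_2=\mathbf L(K_{\rm p})$. The group $K_{\rm p}$ normalizes $L_1$, and hence so does $L_2$. Thus $L=L_1+L_2$ is $Z$-perfect with $L_{\rm u}=L_1$.

To see that $L_{\rm p}=L_2$, take the grading of Proposition 6.2 for $L_2$, so that $D\in L_2$ and $t\in K_{\rm p}$. The abelian group $T=Z\langle t\rangle$ is generic, because a non-trivial character of $T$ is non-trivial on $Z$ or on $t$. Let $X\in L_1^Z(j)$ with $j\ne0$. By Corollary 5.3(b) and (c), the element $\exp X$ lies in $K_{\rm u}^Z$. So it normalizes $K_{\rm p}$ and $L_2$. Then $X$ normalizes $L_2$ as well, and $jX=[D,X]\in L_2$.

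Hence $L^Z(j)=L_2(j)$ for $j\ne0$. These pieces generate $L_2$, which is therefore an ideal of $L^Z$ with nilpotent quotient. So $L_{\rm p}=L_2$.

The two constructions are thus mutually inverse. They are natural because their ingredients are. ∎

*Proof of Theorem 2.5.* The group $Q=H_{\mathbb F}/O_p(H_{\mathbb F})$ acts faithfully on the semisimplification $V$ of $\mathbb F^n$. Choose $\bar Z$ and $\bar M$ as in Lemma 3.4. Let $H\subset\mathrm{GL}_n(R)$ have residual image $H_{\mathbb F}$, and put $\Gamma=O_p(H)$, so that $H/\Gamma=Q$. A *frame* of $H$ is a triple $(Z,S,M)$ of subgroups of $H$ such that

- $Z$ maps isomorphically onto $\bar Z$;
- $S$ is a Levi subgroup of $(H^+)^Z$;
- $M$ normalizes $Z$ and $S$, and maps isomorphically onto $\bar M$.

The second condition makes sense because $(H^+)^Z$ is an extension of $Q^+$ by $\Gamma^Z$. Since $ZM$ has order prime to $p$, we have $Z\subset M$.

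By the Schur–Zassenhaus theorem and Proposition 6.3, the pairs $(Z,S)$ exist and form one $\Gamma$-conjugacy class. The normalizer in $H$ of such a pair therefore maps onto $Q$. A second application of Schur–Zassenhaus shows that frames exist and form one $\Gamma$-conjugacy class.

Let $\hat H_R$ be the full preimage of $H_{\mathbb F}$ in $\mathrm{GL}_n(R)$. Fix a frame $(Z,S,M)$ of $\hat H_W$, and write $S=\mathbf G(\phi(\tilde{\mathfrak s}))$. By Proposition 6.3 and naturality, its image is a frame of $\hat H_R$ for every $R$. We denote the image by the same letters.

(a) By Lemma 3.6(b), taking invariants under $Z$ and $\tilde{\mathfrak s}$ is exact on the modules $M_n(W)\otimes_WA$, for finite $W$-modules $A$. So if $\mathcal E$ is the commutant of $ZS$ in $M_n(W)$, then its commutant in $M_n(R)$ is $\mathcal E\otimes_WR$.

The same lemma shows that $\mathbb F^n$ is a semisimple $ZS$-module. Hence $\mathcal E\otimes k\cong\prod_iM_{m_i}(k)$, where the $m_i$ are the multiplicities of $Q^+\bar Z$ on $V\otimes k$. So $\mathcal E$ is a product of matrix algebras over unramified extensions of $W$. Let $\mathcal C$ be its group of units. Under **(mf)** all $m_i$ equal $1$, and $\mathcal C$ is a torus.

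(b) A frame of $H$ is also a frame of $\hat H_R$. So it is conjugate to the fixed frame under $O_p(\hat H_R)=(1+M_n(\mathfrak m))\,\Gamma$. Hence a strict conjugate of $H$ contains the fixed frame.

(c) Put $K_1=[H^+,Z]=[\Gamma,Z]$ and $K_2=((H^+)^Z)^\infty$. Then $K=K_1K_2$ is $Z$-perfect. It is normal in $H$, because $H=K_1N_H(Z)$ and $N_H(Z)$ normalizes both factors.

Let $\gamma\in\Gamma^Z$. Then $\mathrm{Ad}(\gamma)\circ\phi$ is another lift with values in $\mathbf L(K_2)$. By Proposition 6.3 it is conjugate to $\phi$ under $O_p(K_2)\subset\Gamma^Z$. So $\gamma\in K_2C$. Therefore $H^+=K_1\Gamma^ZK_2=KC$, and $H=H^+M=KCM$. ∎

We now specialize to residual images of Lie type. Let $\mathcal G$ be a split, simply connected, semisimple group over $W$, with Lie algebra $\mathfrak g$. Let $r:\mathcal G\to\mathrm{GL}_n$ be a representation with finite kernel on the generic fibre. Write $S_R$ and $\mathfrak g_R$ for the images of $\mathcal G(W)$ in $\mathrm{GL}_n(R)$ and of $\mathfrak g$ in $M_n(R)$.

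**Corollary 7.1.** *Every closed subgroup of $\mathrm{GL}_n(R)$ with residual image $r(\mathcal G(\mathbb F))$ contains a strict conjugate of $S_R$. The perfect ones that contain $S_R$ correspond bijectively to the perfect Lie subrings $L$ with $\mathfrak g_R\subset L\subset\mathfrak g_R+M_n(\mathfrak m)$.*

*Proof.* The perfect group $\mathcal G(W)$ is generated by its root subgroups, and the perfect Lie ring $\mathfrak g$ by its root spaces. Under $r$ the former are the exponentials of the latter. So $\mathbf L(S_R)=\mathfrak g_R$.

The simple factors of $\mathcal G$ have dimension less than $n^2$, so their Lie algebras remain simple modulo $p$. Each coroot acts with integer eigenvalues of absolute value less than $n$, not all zero. So $\mathfrak g/p\mathfrak g$ acts faithfully on the semisimplification of $\mathbb F^n$, and we may take $\tilde{\mathfrak s}=\mathfrak g$. By Proposition 6.3, the group $S_R$ is a Levi subgroup of the full preimage of $r(\mathcal G(\mathbb F))$. The assertions now follow from that proposition and Theorem 2.3. ∎

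**Example 7.2.** Suppose that $\mathfrak{sl}_n(W)=V_1\oplus\dots\oplus V_s$ as a $\mathfrak g$-module, where $V_1=\mathfrak g$ and the $V_i/pV_i$ are non-trivial, absolutely irreducible and pairwise non-isomorphic. Then $\mathfrak{sl}_n(\mathbb F)$ has no trivial composition factor. So every subgroup of $\mathrm{SL}_n(R)$ with residual image $r(\mathcal G(\mathbb F))$ is perfect.

The Lie ring $\mathfrak g$ generates the ring $\prod_i\mathrm{End}_W(V_i)$. To see this, reduce modulo $p$, tensor with $\mathbb F$ over $\mathbb F_p$, and apply the density theorem. By Corollary 7.1, the subgroups in question are therefore the strict conjugates of the groups $\mathbf G(L)$ with
$$L=\bigoplus_iV_i\otimes_WN_i.$$
Here the $N_i\subset R$ are closed $W$-submodules such that $1\in N_1$, $N_i\subset\mathfrak m$ for $i>1$, and $L$ is stable under the bracket. Three special cases follow.

(a) If $N_i=0$ for all $i>1$, then $A=N_1$ is a $W$-subalgebra and $\mathbf G(L)=r(\mathcal G(A))$. These are the groups of [BA, Theorem 1.1(a)].

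(b) For $\mathrm{Sp}_n\subset\mathrm{SL}_n$ with $n\ge4$ one has $s=2$, $[V_1,V_2]=V_2$ and $[V_2,V_2]=V_1$. The data are a closed $W$-subalgebra $A$ and a closed $A$-submodule $N\subset\mathfrak m$ with $N^2\subset A$.

(c) For the representation $\mathrm{Sym}^{n-1}$ of $\mathrm{SL}_2$ one has $V_i=\mathrm{Sym}^{2i}$ for $1\le i<n$. The data are a subalgebra $A=N_1$ and $A$-modules $N_2,\dots,N_{n-1}$, subject to the quadratic inclusions prescribed by the bracket of $\mathfrak{sl}_n$.
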